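\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand\R{\mathbf{R}}
\DeclareMathOperator\id{id}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\diag{diag}

\newcommand\thmmain{
Suppose that a closed connected manifold $M$, modeled on a rank one ray geometry $(G_1,\R^n)$, is not complete. Then there is a nonempty proper affine subspace $I\subset\R^n$ such that the developing map is a covering of a connected component of $\R^n-I$.
}
\newcommand\corvolume{
If $G_1$ preserves the volume of $\R^n$, then all closed $(G_1,\R^n)$-manifolds are complete.
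}
\newcommand\corauto{
The automorphism group of an incomplete closed $(G_1,\R^n)$-manifold is compact. In particular it acts properly.
}

\title{A short proof of the covering theorem\\ for closed ray affine manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study closed affine manifolds whose linear holonomy lies in the product of a diagonal one-parameter group and a compact group commuting with it. A theorem of Alexandre says that when such a manifold is incomplete, its developing map avoids an affine subspace and covers a component of the complement.

We give a short and self-contained proof. We split off a complete factor from the universal cover, so that only weights of one sign remain. Fried's half-space argument then applies, once Euclidean balls are replaced by $\ell^m$-balls with $m$ large.
\end{abstract}

\section{Introduction}

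A \emph{rank one ray geometry} is the geometry of $\R^n$ under the group $G_1$ of the affine maps $z\mapsto b+ka_tz$, where
\begin{equation}\label{eq-at}
a_t=\begin{pmatrix}e^{d_1t}\\&\ddots\\&&e^{d_nt}\end{pmatrix},\quad t\in\R,
\end{equation}
and $k$ ranges over a compact linear group commuting with every $a_t$. The \emph{weights} $d_1,\dots,d_n$ are fixed real numbers of arbitrary signs.

Equal weights give similarity geometry. In that case Fried~\cite{Fried} proved that the developing map of an incomplete closed manifold covers the complement of a point. Alexandre treated positive weights in~\cite{Ale1}. He then stated the following theorem for arbitrary weights in~\cite{Ale2}, with a proof that draws on Fried and on Carri\`ere~\cite{Carriere}. Our purpose is to prove it more simply.

\begin{theorem*}[\ref{thm-main}]
\thmmain
\end{theorem*}

The proof in~\cite{Ale2}, taken up again in~\cite{Ale3}, follows the holonomy along an incomplete geodesic while contraction and expansion are both present. This requires a study of limits of convex sets, the construction of asymptotic fixed points, and estimates on translation parts. It produces a half-space inside a proper subspace, which must then be extended in the other directions.

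We avoid these steps by removing the expansion before doing any dynamics. Two one-sided inequalities on a height function show that, up to reversing $t$, all directions of nonpositive weight are complete. We take the quotient of $\widetilde M$ by these directions. The action of $\pi_1(M)$ on the quotient need not be discrete, but it is cocompact, and this suffices for the one recurrence lemma that we need. No result of the papers above is assumed.

\paragraph{Markus conjecture}
This conjecture predicts that a parallel volume forces a closed affine manifold to be complete. Its rank one ray case is deduced in~\cite{Ale2} from the theorem and from a result of Goldman and Hirsch~\cite{GH}. With our description of $I$, the divergence theorem is enough.

\begin{corollary*}[\ref{cor-volume}]
\corvolume
\end{corollary*}

\paragraph{The automorphism group}
The other application in~\cite{Ale2} follows from a canonical choice of the height function.

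\begin{corollary*}[\ref{cor-auto}]
\corauto
\end{corollary*}

\paragraph{Earlier work}
The plan we follow for positive weights is Fried's~\cite{Fried}: use recurrence to enlarge a maximal ball into a half-space, then compare half-spaces that meet. For homotheties, the non-discrete situation is that of transverse similarity structures, see~\cite{Nishimori,Asuke}. From~\cite{Ale2} we take the name \emph{Fried dynamics}, the decomposition of $\R^n$ by the sign of the weights, and the observation that directions of weight zero are complete.

Our splitting is an affine counterpart of the theorems of Matveev--Nikolayevsky~\cite{MN} and Kourganoff~\cite{Kourganoff} on Riemannian similarity structures. Filling in rectangles is a classical way to obtain such products~\cite{BH}. For domains of $\R^n$ with a compact quotient, the directions that the holonomy does not contract are exploited in~\cite{Tholozan,DGH}. The contributions of the present paper are the reduction to positive weights (lemma~\ref{lem-rectangle} and proposition~\ref{prop-complete}) and the choice of balls in lemma~\ref{lem-half}.

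\paragraph{Organization of the paper}
Section~\ref{sec-2} contains the definitions and the elementary facts on convexity. Section~\ref{sec-3} proves the theorem, beginning with positive weights. Section~\ref{sec-4} derives the two corollaries.

\section{Ray structures}\label{sec-2}

All manifolds are connected. Let $D\colon X\to\R^n$ be a local diffeomorphism. We use it to identify the tangent spaces of $X$ with $\R^n$.

\begin{definition}
Let $x\in X$ and $v\in\R^n$. If the segment from $D(x)$ to $D(x)+v$ lifts to a path starting at $x$, we call the lift a \emph{geodesic}, we write $x+v$ for its endpoint, and we say that $D(x)+v$ is \emph{visible from $x$}. A linear subspace $V\subset\R^n$ is \emph{complete} if $x+v$ is defined for all $x\in X$ and $v\in V$.

A \emph{convex subset} of $X$ is an open set that $D$ maps injectively onto a convex set.
\end{definition}

The point $x+v$ is given by the flow at time one of the constant vector field $v$. Hence the set $\Omega_x\subset\R^n$ of points visible from $x$ is open, and $\sigma_x(z)=x+(z-D(x))$ is a continuous section of $D$ over $\Omega_x$. The next facts are classical, see~\cite{Carriere}.

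\begin{proposition}\label{prop-convex}
Let $x\in X$ and let $S,S'\subset X$ be convex.
\begin{enumerate}
\item An open convex neighborhood of $D(x)$ lies in $\Omega_x$ if and only if it is the image of a convex subset containing $x$.
\item If $\Omega_x=\R^n$, then $D$ is a diffeomorphism.
\item If $S$ meets $S'$, then $D$ is injective on $S\cup S'$.
\item If $p\in\overline{D(S)}$ is visible from one point of $S$, it is visible from all of them.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply $\sigma_x$ in one direction and lift segments by $(D|_S)^{-1}$ in the other. In (2), the image of $\sigma_x$ is open and closed in $X$. In (3), the sections $(D|_S)^{-1}$ and $(D|_{S'})^{-1}$ agree at one point of the connected set $D(S)\cap D(S')$, hence on all of it.

For (4), let $p$ be visible from $y\in S$. The geodesic from $y$ to $\sigma_y(p)$ lies in $S$ except perhaps for its endpoint, so a convex neighborhood $U$ of $\sigma_y(p)$ meets $S$. By (3), $D$ maps $S\cup U$ diffeomorphically onto its image. This image contains the segment from any point of $D(S)$ to $p$.
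\end{proof}

\begin{definition}
Let $A=\{a_t\}$ be as in~\eqref{eq-at}, with weights not all zero, and let $K\subset\GL(\R^n)$ be a compact group centralizing $A$. With $G_1=\R^n\rtimes KA$, the pair $(G_1,\R^n)$ is a \emph{rank one ray geometry}.

A \emph{$(G_1,\R^n)$-manifold} is a manifold $M$ with a local diffeomorphism $D\colon\widetilde M\to\R^n$, the \emph{developing map}, and a morphism $\rho\colon\pi_1(M)\to G_1$, the \emph{holonomy}, such that $D\circ g=\rho(g)\circ D$ for all $g$. It is \emph{complete} when $D$ is a diffeomorphism.
\end{definition}

Write
\begin{equation}
\R^n=E\oplus P\oplus F,
\end{equation}
where $E$, $P$ and $F$ are spanned by the basis vectors of positive, zero and negative weight respectively. Replacing $a_t$ by $a_{-t}$ exchanges $E$ and $F$. The group $K$ preserves each weight space. By averaging, we fix a $K$-invariant Euclidean norm $|\cdot|$ for which the weight spaces are orthogonal.

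\section{Fried dynamics}\label{sec-3}

\paragraph{Idea of the proof of theorem~\ref{thm-main}}
When the weights are positive, we show that every point lies in a half-space with an invisible point on its boundary, and that all these half-spaces have the same invisible boundary points. The subspace $I$ is the intersection of their boundaries. We then reduce arbitrary weights to this case by dividing $\widetilde M$ by $P\oplus F$.

\vskip10pt
Until the end of the proof of proposition~\ref{prop-positive}, we work in the following setting.
\begin{itemize}
\item[$(*)$] $(G,E)$ is a rank one ray geometry whose weights are all positive, and $D\colon N\to E$ is a local diffeomorphism which is not a diffeomorphism. A group $\Gamma$ acts on $N$, and the translates of some compact set cover $N$. There is a morphism $\rho\colon\Gamma\to G$ such that $D\circ g=\rho(g)\circ D$.
\end{itemize}
The action is not assumed to be free or proper. It preserves convexity, and $z$ is visible from $x$ if and only if $\rho(g)z$ is visible from $gx$.

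Since $G$ contains the translations, we may move the origin of $E$ at will. The first lemma says that, if the origin is a suitable invisible point, then $\Gamma$ contains elements that imitate the contractions $a_{-t}$.

\begin{lemma}\label{lem-dynamics}
Let $S\subset N$ be convex and let $x\in S$. Suppose that $0$ is invisible from $x$, and that some ball $Q$ centered at $D(x)$ satisfies $a_{-t}Q\subset D(S)$ for all large $t$. Then there are $g_i\in\Gamma$, $t_i\to+\infty$ and $R_i\to\id$ in $G$ such that
\begin{equation}
g_ix\in S\quad\text{and}\quad\rho(g_i)=a_{-t_i}R_i.
\end{equation}
\end{lemma}

\begin{proof}
Put $v=D(x)$. For large integers $j$, let $x_j\in S$ be the point above $a_{-j}v$. Since $0\in\overline{D(S)}$, the origin is invisible from $x_j$ by proposition~\ref{prop-convex}(4). By cocompactness there are $\delta_j\in\Gamma$ such that $y_j=\delta_jx_j$ tends to some $y\in N$ along a subsequence. We keep the original indices, and we may assume that the $y_j$ lie in a convex neighborhood $U$ of $y$. Set
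\begin{equation}
T_j=\rho(\delta_j)a_{-j}\in G,
\end{equation}
and let $k_ja_{s_j}$ be its linear part. We have $T_j(v)=D(y_j)\to D(y)$.

The sequence $s_j$ is bounded below. Otherwise $T_j(0)=T_j(v)-k_ja_{s_j}v$ would belong to $D(U)$ for some $j$, whereas $T_j(0)=\rho(\delta_j)(0)$ is invisible from $y_j$.

It follows that $T_jQ\subset D(\delta_jS)$ contains a ball of fixed radius around $D(y_j)$, and so contains $D(y)$ for large $j$. Both $\delta_jS$ and $U$ contain $y_j$, so $D$ is injective on their union. Therefore
\begin{equation}\label{eq-common}
y\in\delta_jS\quad\text{for large }j.
\end{equation}
In particular $T_jQ\subset\Omega_y$. As $\Omega_y\neq E$, the sequence $s_j$ is also bounded above. After a further extraction, $T_j$ converges in $G$.

For each index $i$ of the subsequence, choose another one $j\geq 2i$, and put $g_i=\delta_j^{-1}\delta_i$ and $t_i=j-i$. Then
\begin{equation}
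\rho(g_i)=a_{-t_i}R_i,\quad\text{where } R_i=a_{-i}\,(T_j^{-1}T_i)\,a_i.
\end{equation}
We have $T_j^{-1}T_i\to\id$. The conjugation does not change the linear part and applies the contraction $a_{-i}$ to the translation part, so $R_i\to\id$.

Finally, let $i$ be large. By~\eqref{eq-common}, both $S$ and $g_iS$ contain $\delta_j^{-1}y$, so $D$ is injective on their union. Since $D(g_ix)=a_{-t_i}R_i(v)\in a_{-t_i}Q\subset D(S)$, we get $g_ix\in S$.
\end{proof}

\paragraph{Half-spaces}
We use this lemma twice: once to construct half-spaces and once to compare them.

\begin{definition}
A \emph{half-space} of $N$ is a convex subset $H$ with $D(H)=\{\ell>c\}$, where $\ell$ is a nonzero linear form such that $\ell\circ a_t=e^{dt}\ell$ for some $d>0$. We denote by $J(H)$ the set of points of $\partial D(H)$ that are invisible from one, and hence from every, point of $H$.
\end{definition}

Fix an even integer $m$ such that $m\min_qd_q>\max_qd_q$. In the coordinates that diagonalize $A$, consider the norm $|z|_m=(\sum_qz_q^m)^{1/m}$. It does not have to be $K$-invariant. For each $x\in N$, the set $E-\Omega_x$ is closed and nonempty. Choose in it a point $p_x$ nearest to $D(x)$ for this norm.

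\begin{lemma}\label{lem-half}
Every $x\in N$ belongs to a half-space $H_x$ such that $p_x\in J(H_x)$.
\end{lemma}

\begin{proof}
Take $p_x$ as the origin and put $v=D(x)\neq0$. The ball $\{z:|z-v|_m<|v|_m\}$ is visible from $x$, so it equals $D(S)$ for a convex $S\ni x$. Let $d$ be the smallest weight $d_q$ such that $v_q\neq0$, and let
\begin{equation}
\ell(z)=\sum_{q\,:\,d_q=d}v_q^{m-1}z_q.
\end{equation}
Then $\ell\circ a_t=e^{dt}\ell$ and $\ell(v)>0$. As $t\to+\infty$ we have, locally uniformly in $z$,
\begin{equation}
|a_{-t}z-v|_m^m-|v|_m^m=\sum_q\left((v_q-e^{-d_qt}z_q)^m-v_q^m\right)=-me^{-dt}\ell(z)+o(e^{-dt}).
\end{equation}
Indeed, a term with $v_q\neq0$ equals $-me^{-d_qt}v_q^{m-1}z_q+O(e^{-2d_qt})$ with $d_q\geq d$, and a term with $v_q=0$ equals $e^{-md_qt}z_q^m$ with $md_q>d$.

So every point of $\{\ell>0\}$ is the center of a ball $Q$ such that $a_{-t}Q\subset D(S)$ for all large $t$. In particular lemma~\ref{lem-dynamics} applies to $S$ and $x$. If $\ell(z)>0$, then for large $i$ the point $\rho(g_i)z=a_{-t_i}R_i(z)$ lies in $D(S)$, and is therefore visible from $g_ix\in S$. Hence $z$ is visible from $x$. We take $H_x=\sigma_x(\{\ell>0\})$.
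\end{proof}

\begin{lemma}\label{lem-compare}
If two half-spaces $H$ and $H'$ meet, and if $J(H)$ and $J(H')$ are nonempty, then $J(H)=J(H')$.
\end{lemma}

\begin{proof}
Let $x\in H\cap H'$, $p\in J(H)$ and $p'\in J(H')$. Both $p$ and $p'$ are invisible from $x$. By symmetry it is enough to show that $p\in\partial D(H')$. Take $p$ as the origin and write $D(H')=\{\ell>c\}$. Since $p\notin D(H')$, we have $c\geq0$. Suppose that $c>0$.

The set $D(H)$ is invariant under $A$, so lemma~\ref{lem-dynamics} applies to $H$ and $x$. Write $R_i^{-1}(z)=b_i+f_iz$, where $b_i\to0$ and $f_i\to\id$ in $KA$. As $f_i$ commutes with $A$, every $z$ with $\ell(z)>0$ satisfies
\begin{equation}
\ell\left(\rho(g_i)^{-1}z\right)=\ell(b_i)+e^{dt_i}\ell(f_iz)\longrightarrow+\infty.
\end{equation}
This applies to $D(x)$ and to $p'$, so both belong to $D(g_iH')$ for large $i$. Now $g_iH'$ and $H$ both contain $g_ix$, so $D$ is injective on their union, and thus $x\in g_iH'$. But then $p'$ is visible from $x$, a contradiction.
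\end{proof}

\begin{proposition}\label{prop-positive}
In the setting $(*)$, the affine subspace $I_0=\bigcap_{x\in N}\partial D(H_x)$ is nonempty, and $D$ is a covering of a connected component of $E-I_0$.
\end{proposition}

\begin{proof}
By lemma~\ref{lem-compare}, $J(H_y)=J(H_x)$ for all $y\in H_x$. Since $N$ is connected, $J(H_x)$ does not depend on $x$. Hence $I_0$ contains every $p_x$. It contains no $D(x)$, because $D(x)\notin\partial D(H_x)$.

We measure distances with $|\cdot|_m$. Let $z$ be at distance $3r>0$ from $I_0$, and let $B$ be the open ball of radius $r$ around $z$. If $D(x)\in B$, then $p_x\in I_0$ is at distance more than $2r$ from $D(x)$. By the choice of $p_x$, all of $B$ is visible from $x$. So $D^{-1}(B)$ is a union of convex subsets with image $B$, and any two of them are equal or disjoint by proposition~\ref{prop-convex}(3). Thus $B$ is evenly covered or disjoint from $D(N)$. The connected set $D(N)$ is therefore open and closed in $E-I_0$, and $D$ covers it.
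\end{proof}

\paragraph{Note}
Euclidean balls, which are used in~\cite{Fried,Ale2}, would not suffice in lemma~\ref{lem-half}. For the weights $(1,2)$, the images under $a_t$ of the disc $\{z_1^2+z_2^2<2z_2\}$ fill only the parabolic region $\{z_1^2<2z_2\}$.

\subsection*{Rank one ray manifolds}

Now let $M$ be a closed $(G_1,\R^n)$-manifold, with weights of arbitrary signs. For $g\in\pi_1(M)$, write the linear part of $\rho(g)$ as $ka_{\tau(g)}$. Since $K\cap A$ is trivial, this defines a morphism $\tau\colon\pi_1(M)\to\R$. Integrating a closed $1$-form with periods $\tau$, we obtain a smooth \emph{height function} $h\colon\widetilde M\to\R$ such that $h(gx)=h(x)+\tau(g)$. The Riemannian metric
\begin{equation}\label{eq-metric}
\|v\|_x=|a_{-h(x)}v|
\end{equation}
and the form $dh$ both descend to $M$. By compactness there are $\epsilon,C>0$ such that $x+v$ is defined whenever $\|v\|_x<\epsilon$, and such that $|dh_x(v)|\leq C\|v\|_x$ for all $x$ and $v$.

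\begin{lemma}\label{lem-height}
If $x+sv$ is defined for $0\leq s<1$ but not for $s=1$, then $|h(x+sv)|\to\infty$ as $s\to1$. Moreover, whenever the left-hand sides are defined,
\begin{align}
h(x+u)&\leq\max(h(x),0)+C|u|&&\text{for }u\in E\oplus P,\label{eq-upper}\\
h(x+w)&\geq\min(h(x),0)-C|w|&&\text{for }w\in P\oplus F.\label{eq-lower}
\end{align}
\end{lemma}

\begin{proof}
In the first statement we have $(1-s)\|v\|_{x+sv}\geq\epsilon$, which forces $|h(x+sv)|\to\infty$. At points $y$ where $h(y)\geq0$ we have $\|u\|_y\leq|u|$, hence $|dh_y(u)|\leq C|u|$. This gives~\eqref{eq-upper}. At points where $h(y)\leq0$ we have $\|w\|_y\leq|w|$, which gives~\eqref{eq-lower} in the same way.
\end{proof}

The far corner of a rectangle can be reached by two routes. One bounds its height from above and the other from below.

\begin{lemma}\label{lem-rectangle}
Let $u\in E\oplus P$ and $w\in F$. If $x+u$ and $x+w$ are defined, then so is $(x+u)+w$.
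\end{lemma}

\begin{proof}
It suffices to show that the rectangle $D(x)+[0,1]u+[0,1]w$ is visible from $x$, since $\sigma_x$ then lifts its sides. If it is not, choose $(\alpha,\beta)\in[0,1]^2$ with $\alpha+\beta$ minimal such that $D(x)+\alpha u+\beta w$ is invisible. For $s<1$, the rectangle spanned at $D(x)$ by $s\alpha u$ and $s\beta w$ is visible, so
\begin{equation}
x+s(\alpha u+\beta w)=(x+s\beta w)+s\alpha u=(x+s\alpha u)+s\beta w.
\end{equation}
The points $x+s\beta w$ and $x+s\alpha u$ stay on two compact geodesics. So the height of $x+s(\alpha u+\beta w)$ is bounded above by~\eqref{eq-upper} and below by~\eqref{eq-lower}. This contradicts the first statement of lemma~\ref{lem-height}.
\end{proof}

\begin{proposition}\label{prop-complete}
The subspace $P$ is complete, and so is at least one of $E$ and $F$.
\end{proposition}

\begin{proof}
For a vector of $P$, both~\eqref{eq-upper} and~\eqref{eq-lower} apply, so $P$ is complete by lemma~\ref{lem-height}.

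Let $Z$ be the set of points $y\in\widetilde M$ such that $y+w$ is defined for all $w\in F$. It is stable under moving along geodesics directed by $F$, since $\sigma_y$ lifts all of $D(y)+F$. By lemma~\ref{lem-rectangle}, it is also stable under moving along geodesics directed by $E\oplus P$. Any two points of $\widetilde M$ are joined by a finite chain of such geodesics, because this holds locally. So $Z$ is empty or equal to $\widetilde M$.

Suppose that $E$ is not complete. There are then $x\in\widetilde M$ and $u\in E$ such that $x_s=x+su$ is defined for $0\leq s<1$ but not for $s=1$. By lemma~\ref{lem-height}, $h(x_s)\to-\infty$. For any $w\in F$ it follows that $\|w\|_{x_s}\to0$, so $x_s+w$ is defined for $s$ close to $1$. Lemma~\ref{lem-rectangle}, applied at $x_s$ to $-su$ and $w$, shows that $x+w$ is defined. Hence $x\in Z$, so $Z=\widetilde M$ and $F$ is complete.
\end{proof}

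\begin{theorem}\label{thm-main}
\thmmain
\end{theorem}

\begin{proof}
Replacing $a_t$ by $a_{-t}$ if necessary, we may assume that $P$ and $F$ are complete. Put $W=P\oplus F$. The basis vectors of $W$ define commuting complete vector fields on $\widetilde M$, so $(x,w)\mapsto x+w$ is an action of $W$, and $D(x+w)=D(x)+w$. With $N=D^{-1}(E)$, this action restricts to a diffeomorphism $N\times W\to\widetilde M$, under which
\begin{equation}
D=D|_N\times\id_W.
\end{equation}
In particular $N$ is connected, and $D|_N\colon N\to E$ is a local diffeomorphism. It is not a diffeomorphism since $M$ is incomplete, and this implies $E\neq\{0\}$.

The linear holonomy preserves $W$, so $\pi_1(M)$ permutes the orbits of $W$ and acts on $N\simeq\widetilde M/W$. This action is cocompact because the action on $\widetilde M$ is. The map $D|_N$ is equivariant for the induced affine action on $E\simeq\R^n/W$, whose linear parts lie in $KA|_E$. We are therefore in the setting $(*)$. Proposition~\ref{prop-positive} gives the theorem with $I=I_0+W$.
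\end{proof}

\paragraph{Example}
A classical torus bundle shows that non-discrete actions must be allowed in $(*)$. Let $\Lambda\subset\R^2$ be a lattice preserved by $\diag(\lambda,\lambda^{-1})$, with $\lambda>1$. The translations by $\Lambda\times\{0\}$ and the map $\diag(\lambda,\lambda^{-1},\lambda)$ generate a group acting freely, properly and cocompactly on $\{z_3>0\}\subset\R^3$. Here $N$ is a half-plane, on which $\Lambda$ acts by a dense group of translations parallel to the boundary. We have $I=\{z_3=0\}$ and $P=\{0\}$. So $I$ need not be a translate of $P$, which answers the question at the end of~\cite[section 3]{Ale2}.

\section{Reducibility of incomplete manifolds}\label{sec-4}

Let $M$ be closed and incomplete, and keep the notation of the last proof. By construction, the direction $V$ of $I$ is invariant under $A$ and contains $P\oplus F$. For $z\in\R^n$, let $\xi(z)\in V^\perp\subset E$ be the vector such that $z-\xi(z)\in I$.

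Let $T\in G_1$ preserve $D(\widetilde M)$, and let $ka_t$ be its linear part. Then $T$ preserves $I$, which is the boundary of $D(\widetilde M)$. So $k$ and $a_t$ both preserve $V$. The first is orthogonal and the second symmetric, so they also preserve $V^\perp$. Hence
\begin{equation}\label{eq-xi}
\xi(Tz)=ka_t\,\xi(z).
\end{equation}

\paragraph{Markus conjecture}
We argue as Fried, Goldman and Hirsch~\cite{FGH} do for radiant manifolds.

\begin{corollary}\label{cor-volume}
\corvolume
\end{corollary}

\begin{proof}
If $M$ were incomplete, $\xi$ would define a vector field on $M$ by~\eqref{eq-xi}. Its divergence for the parallel volume would be the constant $\dim V^\perp>0$. But on a closed manifold a divergence has integral zero.
\end{proof}

\paragraph{The automorphism group}
The group $\Aut(M)$ consists of the diffeomorphisms of $M$ whose lifts $\phi$ satisfy $D\circ\phi=T\circ D$ for some $T\in G_1$.

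\begin{corollary}\label{cor-auto}
\corauto
\end{corollary}

\begin{proof}
Since $\xi(D(x))$ is a nonzero vector of $E$, the equation $|a_{-h(x)}\xi(D(x))|=1$ defines a smooth function $h$ on $\widetilde M$. If $D\circ\phi=T\circ D$ and $T$ has linear part $ka_t$, then $h\circ\phi=h+t$ by~\eqref{eq-xi}. So $h$ is a height function, and the metric~\eqref{eq-metric} that it defines on $M$ is invariant under $\Aut(M)$. The isometry group of this metric is compact. The subgroup $\Aut(M)$ is closed in it, because $G_1$ is closed in the affine group.
\end{proof}

\end{document}
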